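\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cond}{Condition}
\renewcommand{\thecond}{\Alph{cond}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cut}[1]{\|#1\|_{\square}}

\title{Maximum Likelihood Noisy Sorting in $O(n\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In noisy sorting, each comparison between two of $n$ items is wrong with probability $p<1/2$ and cannot be repeated. We compute the exact maximum likelihood ranking in $O(n\log n)$ time, with high probability, for every fixed $p<1/2$. This running time is optimal, and it is attained even if an adversary corrects an arbitrary set of the errors. Earlier algorithms with this running time found only an approximate ranking, and only for $p<1/4$. The proof rests on a deterministic convergence theorem for an iterative algorithm, which also certifies where each item can lie in a maximizer of the likelihood. For $N$ randomly sampled comparisons with arbitrary error probabilities at most $p$, the same theorem gives a polynomial-time estimator that attains the minimax rate $n^3/N$ with no logarithmic loss.
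\end{abstract}

\section{Introduction}

Ranking from unreliable comparisons is a basic task in statistics and in the theory of algorithms. In the noisy sorting model of Braverman and Mossel \cite{BM}, $n$ items have an unknown order, and the comparison of each pair is wrong independently with probability $p=1/2-\gamma$. Errors are persistent, so asking again gives the same answer. A maximum likelihood ranking is one that disagrees with the fewest comparisons. Finding it is the feedback arc set problem on a tournament, which is NP-hard in the worst case \cite{Alon}.

Braverman and Mossel showed that, with high probability, a maximum likelihood ranking displaces each item by $O(\log n)$ positions and all items by $O(n)$ in total. They computed it in time $n^{O(\gamma^{-4})}$. Rubinstein and Vardi \cite{RV} kept the time polynomial for $\gamma$ as small as roughly $(\log n)^{-1/6}$. A second line of work gave up exact maximization in exchange for speed. After the quadratic algorithms of \cite{KPSW,GLLP17}, Geissmann, Leucci, Liu and Penna obtained the same two displacement bounds in $O(n\log n)$ time, first for $p<1/16$ \cite{GLLP19} and then for $p<1/4$ \cite{GLLP25}. To our knowledge the range $1/4\le p<1/2$ has remained open, and no $O(n\log n)$ algorithm for the maximum likelihood ranking was known for any fixed $p>0$.

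A computational question also remains when only $N$ random pairs are compared. Mao, Weed and Rigollet \cite{MWR} allow each pair its own error probability, at most $1/2-\gamma$. They show that the minimax rate in Kendall distance is $n^3/N\wedge n^2$ for fixed $\gamma$. Their efficient estimator needs all error probabilities to be equal and loses logarithmic factors. The method of \cite{GCV} allows unequal probabilities under strong stochastic transitivity, again with a logarithmic loss.

This paper settles these questions for every fixed $\gamma>0$. Theorem \ref{thm:mle} computes a maximum likelihood ranking in $O(n\log n)$ time. Theorem \ref{thm:sampled} attains the rate $n^3/N$ in polynomial time over the whole class of \cite{MWR}.

Our starting point is the analysis of iterative algorithms by Gao and Zhang \cite{GZ}, who do not treat noisy sorting. They compare one update with an ideal update started from the true labels. They then bound the difference uniformly over all possible current labels, so that the iterates may depend on the data in any way. We carry out this comparison item by item. If the items are named by their true ranks, our iterates satisfy
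\begin{equation}\label{eq:informal}
|z_i^{(t)}-i|\le \max\{2^{-t}M,\ 5d_i\}\qquad\text{for all $i$ and $t$},
\end{equation}
where $M$ bounds the initial displacement and $d_i$ measures the noise near item $i$. The bound is deterministic, and we use it in three ways. Applied to the algorithm, it gives an accurate ranking $\tau$. Applied to a maximizer of the likelihood, which is a fixed point of the iteration, it shows that the maximizer is accurate too. Applied with $\tau$ in place of the truth, it has \emph{computable} radii, and these confine the maximizer so tightly that a dynamic program finds it in linear time.

Several other ingredients come from earlier work. Windows of halving size appear in \cite{GLLP17}, and our initialization follows the doubling scheme of \cite{GLLP19}. Additive approximation of ordering problems is due to Frieze and Kannan \cite{FK}, and it was combined with single-item moves in \cite{KMS}. Dynamic programming around an approximate ranking is used in \cite{BM,RV}, and with item-dependent radii in \cite{KS}.

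\medskip\noindent
\emph{Organization.} Section \ref{sec:frame} describes the models and the algorithm, and Section \ref{sec:con} states the convergence theorem. Sections \ref{sec:pers}--\ref{sec:samp} apply it to approximate sorting, exact maximum likelihood and sampled comparisons. Section \ref{sec:disc} lists limitations. Proofs are in Section \ref{sec:pf}.

\medskip\noindent
\emph{Notation.} We fix $\gamma\in(0,1/2)$ and $A>0$, and put $\eps=\gamma^3/2^{16}$. The constants $C,c>0$ and those in $O(\cdot)$ depend only on $\gamma$ and $A$. ``With high probability'' means with probability $1-O(n^{-A})$. A \emph{scale} is one of the numbers $1,2,4,\dots$. Intervals of items or positions are intersected with $[n]=\{1,\dots,n\}$. The cut norm of a matrix $H$ is $\cut{H}=\max_{P,Q}|\sum_{i\in P,j\in Q}H_{ij}|$. A comparison, an arithmetic operation and a random choice each take unit time.

\section{Models and Algorithm}\label{sec:frame}

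A ranking $z$ is a bijection from the items to $[n]$. Let $Y$ be an antisymmetric matrix with entries in $[-1,1]$, where $Y_{ij}>0$ is evidence that $i$ is above $j$. The score of $z$ is
\[
S(z)=\sum_{(i,j):\,z_i>z_j}Y_{ij}.
\]
The score of an ordering of a subset is the same sum over pairs in that subset. We write $z^*$ for the true ranking and assume that $\gamma$ is known.

\paragraph{Persistent Comparisons.} Independently for each pair, $Y^0_{ij}=-Y^0_{ji}$ equals $\mathrm{sign}(z_i^*-z_j^*)$ with probability $1/2+\gamma$, and has the opposite sign otherwise. An adversary who sees $z^*$ and $Y^0$ then corrects any set of wrong entries, as in the semirandom models of \cite{FKil}. The result is $Y$, which the algorithm can query. This covers independent errors with unequal probabilities at most $1/2-\gamma$. Without the adversary, the maximizers of $S$ are the maximum likelihood rankings.

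\paragraph{Sampled Comparisons.} We observe $N\le n(n-1)$ independent comparisons, each between a uniformly random pair. Item $i$ beats item $j$ with probability $(1+Y_{ij})/2$. Here $Y$ is unknown, and we assume only that $Y_{ij}\ge2\gamma$ whenever $z^*_i>z^*_j$.

\medskip
For a ranking $u$ and a \emph{cut} $a\in\{0,\dots,n\}$, define the local statistic
\[
g_i(a;u)=\sum_{j:\,u_j\le a}Y_{ij}.
\]
Moving $i$ to the gap after position $a$ changes $S(u)$ by $2[g_i(a;u)-g_i(u_i;u)]$.

\medskip\noindent
\textbf{Algorithm 1.} The input is a ranking $z^{(0)}$ and a scale $M$. For $t=1,\dots,\log_2M$, put $z=z^{(t-1)}$ and perform the following round at scale $m=2^{1-t}M$.
\begin{enumerate}
\item Divide the positions into blocks $(lm,(l+1)m]$. The \emph{window} of such a block is the set $U$ of items with positions in $((l-2)m,(l+3)m]$. Find an ordering of $U$ whose score is within $\eps m^2$ of the best. Let $u$ be $z$ with $U$ rearranged in this way. Each block has its own $u$.
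\item For each item $i$ in the block, choose a cut $a_i$ that maximizes $g_i(a;u)$ subject to $|a-z_i|\le m$.
\item Obtain $z^{(t)}$ by sorting all items by $a_i$, with ties broken by $z$.
\end{enumerate}

Step 1 uses the following form of the Frieze--Kannan approximation scheme.

\begin{lemma}\label{lem:solver}
Fix $\eta>0$ and let $H\in[-2,2]^{U\times U}$. A deterministic algorithm finds, in time $O_\eta(|U|^2)$, an ordering $u$ of $U$ for which $\sum_{u_i>u_j}H_{ij}$ is within $\eta|U|^2$ of its maximum. The same holds for the maximum over all orderings of all subsets of $U$.
\end{lemma}

Step 2 needs only the differences of $g_i$ across $2m$ positions, and Step 3 is a bucket sort. A round therefore takes $O(nm)$ time, and Algorithm 1 takes $O(nM)$ time.

\section{Convergence Analysis}\label{sec:con}

Nothing in this section is random. Fix an arbitrary \emph{reference} ranking and name each item by its reference rank. The symmetric quantity $y_{ij}=Y_{ij}\,\mathrm{sign}(i-j)$ measures agreement with the reference.

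\paragraph{Error Decomposition.} The ideal statistic is $g_i^*(a)=\sum_{j\le a}Y_{ij}$. The difference $g_i^*(i)-g_i^*(a)$ is either zero or one of the \emph{one-sided sums}
\begin{equation}\label{eq:sums}
\sum_{j=i+1}^{i+\ell}y_{ij},\qquad \sum_{j=i-\ell}^{i-1}y_{ij},
\end{equation}
of length $\ell\in\{|a-i|-1,|a-i|\}$. We consider only sums that stay inside $[n]$. These sums determine the ideal error.

Say that $j$ \emph{crosses} the cut $a$ in $u$ if exactly one of $j\le a$ and $u_j\le a$ holds. Then
\begin{equation}\label{eq:pert}
|g_i(a;u)-g_i^*(a)|\le \#\{j: j\text{ crosses $a$ in }u\}.
\end{equation}
We control this perturbation for all $u$ at once through the quantity
\[
\Delta(I)=\max\sum_{\{j,j'\}\text{ inverted}}(\gamma-y_{jj'}).
\]
The maximum is over all orderings of all subsets of the interval $I$, and a pair is inverted if the ordering disagrees with the reference on it.

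\paragraph{Conditions.} A \emph{run} is any sequence of rounds of the above form, possibly stopped early, with arbitrary rearrangements in Step 1 and arbitrary cuts satisfying $|a_i-z_i|\le m$ in Step 2. A round at scale $m$ is \emph{valid for $i$} if
\begin{itemize}
\item[(V1)] the window of the block containing $i$ is given an ordering whose score is within $\eps m^2$ of the best, and
\item[(V2)] $g_i(a_i;u)\ge g_i(a;u)-\eps m$ for every cut $a$ with $|a-z_i|\le m$.
\end{itemize}
The following conditions concern a run and radii $d_1,\dots,d_n\ge32$. They are required for every $i$.

\begin{cond}[ideal error]\label{cA}
Each sum in \eqref{eq:sums} with $d_i/32\le \ell\le2M$ is at least $\gamma\ell$.
\end{cond}
\begin{cond}[uniform error control]\label{cB}
$\Delta([i-5m,i+5m])\le\eps m^2$ for every scale $m\in[d_i/2,M]$.
\end{cond}
\begin{cond}[few outliers]\label{cC}
At most $\eps d_i/2$ items $j$ satisfy both $d_j>\frac43d_i$ and $|j-i|\le7d_j$.
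\end{cond}
\begin{cond}[valid updates]\label{cD}
Every round at a scale $m\ge d_i/2$ is valid for $i$.
\end{cond}
\begin{cond}[initialization]\label{cE}
$|z_i^{(0)}-i|\le M$.
\end{cond}

\paragraph{Convergence Guarantee.} The displacement bound for an item halves in each round until it reaches that item's own noise level.

\begin{thm}\label{thm:main}
Under Conditions \ref{cA}--\ref{cE}, every iterate of the run satisfies \eqref{eq:informal}.
\end{thm}

Condition \ref{cC} can always be arranged. Given individual noise levels $f_i\ge1$ and collective noise levels $b_k\ge0$, define
\begin{equation}\label{eq:radii}
\begin{aligned}
N_k&=\#\{j:|j-k|\le224f_j\}, & s_k&=\max\{2N_k/\eps,\ b_k\},\\
\rho_i&=\max_{k\in[n]}\,(s_k-|i-k|/28), & d_i&=\max\{32f_i,\ \rho_i\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:radii}
The radii \eqref{eq:radii} satisfy $d_i\ge\max\{32f_i,b_i\}$ and Condition \ref{cC}.
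\end{lemma}

A single very noisy item adds only one to the counts $N_k$ around it, so it has little effect on the radii of its neighbors. This is what will make the dynamic program fast.

\section{Sorting with Persistent Errors}\label{sec:pers}

Consider persistent comparisons, with $z^*$ as the reference. A superscript $0$ marks quantities computed from $Y^0$. Thus $y_{ij}\ge y^0_{ij}$ and $\Delta\le\Delta^0$.

\subsection{Conditions}
Let $L=\lceil C_0\log n\rceil$ for a large constant $C_0$. Call a length $\ell$ \emph{bad at $i$} if one of the sums \eqref{eq:sums} for $y^0$ is less than $\frac32\gamma\ell$. Call a scale $m$ \emph{bad at $k$} if $\Delta^0([k-7m,k+7m])>\eps m^2/4$. With $\max\emptyset=0$, put
\[
f_i=1+\max\{\ell\le L:\ell\text{ is bad at }i\},\qquad b_k=4\max\{m\le L:m\text{ is bad at }k\}.
\]
Define $d$ by \eqref{eq:radii}. Let $\mathcal E$ be the event that no length or scale larger than $L$ is bad anywhere.

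The variables $f_i$ have only exponential tails, but the collective quantities have Gaussian tails. Call a family $(X_k)_{0\le k\le n}$ \emph{light} if $0\le X_k\le CL$, $\p(X_k>x)\le Ce^{-cx^2}$ for all $x>0$, and $X_k$ depends only on the $y^0_{ij}$ with $i,j$ within $CL$ of $k$. Call radii $(r_i)$ \emph{tame} if $r_i\le C(f_i+X_i)$ for some light family $X$.

\begin{lemma}\label{lem:light}
The following hold.
\begin{itemize}
\item[(a)] Sums, maxima and constant multiples of a bounded number of light families are light. If $X$ is light and $\lambda>0$ is constant, the envelope $\bar X_k=\max\{X_l:|l-k|\le\lambda X_l\}$ is light.
\item[(b)] If $r$ is tame, the counts $\#\{j:|j-k|\le r_j\}$ are bounded by a light family.
\item[(c)] If $X$ is light, then $\sum_k8^{X_k}+\sum_if_i\le Cn$ with high probability.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:pers}
The radii $d$ are tame, and $\mathcal E$ holds with high probability. On $\mathcal E$, Conditions \ref{cA}--\ref{cC} hold for every $M$ and every action of the adversary.
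\end{lemma}

\subsection{Convergence}
Theorem \ref{thm:main} now applies both to the algorithm and to the maximizers of the score.

\begin{thm}\label{thm:pers}
On $\mathcal E$, the bound $|z_i-i|\le5d_i$ holds for all $i$ if $z$ is either
\begin{itemize}
\item[(a)] the output of Algorithm 1 from any initialization satisfying Condition \ref{cE}, or
\item[(b)] any maximizer of $S$.
\end{itemize}
With high probability, all such rankings satisfy $\max_i|z_i-i|\le C\log n$ and $\sum_i|z_i-i|\le Cn$.
\end{thm}

\subsection{Initialization}
The bound in Theorem \ref{thm:pers} does not depend on $M$. We may therefore double the number of sorted items by noisy binary search, lose a constant factor in accuracy, and regain it with Algorithm 1.

\begin{proposition}\label{prop:init}
A randomized algorithm runs in $O(n\log n)$ time and, with high probability, returns a ranking $\tau$ with $|\tau_i-i|\le5d_i$ for all $i$.
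\end{proposition}

This already extends the guarantees of \cite{GLLP19,GLLP25} to every $p<1/2$.

\section{Exact Maximum Likelihood}\label{sec:mle}

The radii $d_i$ depend on the unknown truth. To obtain radii that an algorithm can use, we take the ranking $\tau$ of Proposition \ref{prop:init} as the reference.

\subsection{Conditions}
Choose a scale $M=O(\log n)$ larger than the deterministic bound on $10\max_id_i$. Primes mark quantities defined with reference $\tau$.

Let $f_i'$ be one plus the largest $\ell\le2M$ for which a one-sided sum of length $\ell$ at item $i$, taken along $\tau$, is less than $\gamma\ell$. For each scale $m\le M$ and position $k$, put $k_0=m\lfloor k/m\rfloor$. Lemma \ref{lem:solver}, applied to the matrix $(\gamma-y'_{ij})\mathbf 1\{\tau_i<\tau_j\}$, gives a lower estimate of $\Delta'([k_0-6m,k_0+6m])$ with error at most $\eps m^2/2$. Say that $(k,m)$ \emph{fails} if this estimate exceeds $\eps m^2/2$. Let $b_k'$ be four times the largest $m$ for which $(k,m)$ fails.

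Define $d'$ from $f'$ and $b'$ by \eqref{eq:radii}, with distances measured along $\tau$. Each scale involves $O(n/m)$ intervals, so $d'$ is computed in $O(n\log n)$ time. By construction it satisfies Conditions \ref{cA}--\ref{cC} with reference $\tau$. The next lemma shows that little is lost by the change of reference. Items are still named by their true ranks.

\begin{lemma}\label{lem:transfer}
There are tame radii $r$, depending only on $Y^0$, such that on $\mathcal E$ every ranking $\tau$ with $|\tau_i-i|\le5d_i$ for all $i$ has $d_i'\le r_i$ for all $i$.
\end{lemma}

\subsection{Exact Optimization}
Theorem \ref{thm:main} gives $|\sigma_i-\tau_i|\le5d'_i$ for every maximizer $\sigma$. By Lemmas \ref{lem:transfer} and \ref{lem:light}, the number of items whose side of a given cut is still undecided has a Gaussian tail. We can therefore afford to enumerate all of their subsets.

\begin{thm}\label{thm:mle}
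Fix $\gamma\in(0,1/2)$ and $A>0$. Under persistent comparisons, a randomized algorithm runs in $O(n\log n)$ time and returns an exact maximizer of $S$ with probability $1-O(n^{-A})$.
\end{thm}

\begin{remark}
The running time is optimal. Once its random choices are fixed, an algorithm making $T$ comparisons has at most $2^T$ outputs. Each output is within maximum displacement $C\log n$ of at most $(2C\log n+1)^n$ rankings. For uniformly random $z^*$, Theorem \ref{thm:pers}(b) thus shows that finding a maximizer with probability $1/2$ requires $T\ge(1-o(1))n\log_2n$.
\end{remark}

\section{Ranking from Sampled Comparisons}\label{sec:samp}

The reference is again $z^*$, but $Y$ is now the unknown matrix of expected outcomes. We perform a run for $Y$ using estimates of its entries.

Put $q=N/(n(n-1))$. Use a $\mathrm{Poisson}(N/2)$ number of the observations, and return any ranking if that number exceeds $N$. In the Poisson model, each pair is compared an independent $\mathrm{Poisson}(q)$ number of times. Let $M$ be the least scale with $M\ge n$, and let $m_0$ be the least scale with $m_0\ge C_1/q$, where $C_1$ is a large constant. Start from any ranking and perform the rounds with $m_0\le m\le M$.

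By Poisson thinning, give the round at scale $m$ two independent subsamples of rate $q_m=\sqrt{q/m}/8$. These rates sum to less than $q$. A subsample gives the unbiased estimate $\widehat Y_{ij}=(\text{wins}-\text{losses})/q_m$.

In Step 1 we use the first subsample to find an antisymmetric $Z\in[-1,1]^{U\times U}$ that nearly minimizes $\|Z-\widehat Y\|_{\rm G}$, and apply Lemma \ref{lem:solver} to $Z$. Here $\|H\|_{\rm G}$ is the maximum of $\sum H_{ij}\langle v_i,w_j\rangle$ over unit vectors. Finding $Z$ is a semidefinite program, and Grothendieck's inequality gives $\cut H\le\|H\|_{\rm G}\le8\cut H$ \cite{AN}. In Step 2 we use the second subsample in place of $Y$.

\subsection{Conditions}
Since $y_{ij}\ge2\gamma$ and $M\ge n$, Conditions \ref{cA}, \ref{cB} and \ref{cE} hold automatically. The next lemma concerns Condition \ref{cD}.

\begin{lemma}\label{lem:valid}
With suitable constant tolerances in Step 1, the following holds for each item in the round at scale $m$. Property (V1) fails with probability at most $e^{-m}$, and (V2) fails with probability at most $2e^{-c\sqrt{qm}}$.
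\end{lemma}

\subsection{Convergence}
\begin{thm}\label{thm:sampled}
The estimator $\widehat z$ described above is computed in polynomial time. For every $z^*$ and every admissible $Y$,
\[
\E\sum_i|\widehat z_i-z_i^*|\le Cn^3/N.
\]
\end{thm}

The Kendall distance is at most the total displacement \cite{DG}, and both are at most $n^2$. The bound therefore matches the lower bound of order $n^3/N\wedge n^2$ in \cite{MWR}.

\section{Discussion}\label{sec:disc}

We note three limitations.
\begin{enumerate}
\item \emph{Dependence on the noise.} Our results are for fixed $\gamma$. Lemma \ref{lem:solver} and the dynamic program contribute constants that are at least exponential in $1/\gamma$, so we make no practical claim. We do not improve the range of vanishing $\gamma$ in \cite{RV}.
\item \emph{Sampled comparisons.} Theorem \ref{thm:sampled} uses sampling with replacement and does not compute an exact maximizer. It is optimal in $n$ and $N$, but it does not give the optimal dependence on $\gamma$.
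\item \emph{Number of comparisons.} We determine its order of magnitude but not the leading constant.
\end{enumerate}

\section{Proofs}\label{sec:pf}

\subsection{Proof of Lemma \ref{lem:solver}}
Let $\nu=|U|$, and write $S_H$ for the score with respect to $H$. Divide any ordered subset into $k$ consecutive pieces of size at most $\lceil\nu/k\rceil$. At most $\nu^2/(2k)$ pairs lie within pieces, and the other pairs form at most $k$ rectangles. Hence for $H,H'$ with entries in $[-2,2]$,
\begin{equation}\label{eq:slice}
|S_H-S_{H'}|\le k\cut{H-H'}+2\nu^2/k\qquad\text{on every ordered subset.}
\end{equation}

We use the following theorem of \cite{FLZ}. Given $\delta>0$ and a graph on $\nu$ vertices, a deterministic algorithm finds in $O_\delta(\nu^2)$ time a partition into $O_\delta(1)$ classes such that the adjacency matrix is within $\delta\nu^2$, in cut norm, of a matrix constant on products of classes.

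Round the entries of $H$ to a fine grid. Apply this theorem to each level set, viewed as a bipartite graph on two copies of $U$, and take the common refinement of all the partitions. Let $H'$ be the average of $H$ on products of classes. Averaging does not increase the cut norm, so $\cut{H-H'}$ is at most twice the distance from $H$ to any matrix constant on these products. We can thus make $\cut{H-H'}/\nu^2$ smaller than any prescribed constant.

Take $k$ large and then this constant small. By \eqref{eq:slice}, the score of an ordered subset is determined up to $\eta\nu^2/4$ by the table of intersection sizes of its pieces with the classes. Round the table down to multiples of $\lceil\delta'\nu\rceil$. For small $\delta'$ this discards at most $\eta\nu/8$ items, and only $O_\eta(1)$ rounded tables exist. Realize each feasible one by an ordered subset, and append the unused items if an ordering of all of $U$ is required. The candidate obtained from an optimal solution loses at most $\eta\nu^2$. Evaluate all candidates and return the best. \qed

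\subsection{Proofs in Section \ref{sec:con}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In a round at scale $m$, two items more than $2m$ positions apart keep their order. Hence no item moves by more than $2m$. We prove by induction on $t$ that, for $m=2^{-t}M$,
\begin{equation}\label{eq:ind}
|z_i^{(t)}-i|\le m\qquad\text{whenever }d_i\le2m.
\end{equation}
For $t=0$ this follows from Condition \ref{cE}.

Statement \eqref{eq:ind} up to time $t$ implies \eqref{eq:informal} at time $t$. Indeed, suppose $d_i>2m$. Let $m'$ be the least scale that is at least $d_i/2$, or $M$ if that is smaller. Then $m\le m'<d_i$. Item $i$ has displacement at most $m'$ before the round at scale $m'$, and it moves by less than $4m'$ afterwards.

Now assume \eqref{eq:ind} up to time $t$, put $z=z^{(t)}$, and consider the round at scale $m$. Call $j$ an \emph{outlier} if $|z_j-j|>m$. An outlier has $d_j>2m$ and $|z_j-j|\le5d_j$.

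\emph{Step 1: few items cross a candidate cut.} Fix $i$ with $d_i\le3m/2$, so that $|z_i-i|\le m$. Let $U$ and $u$ belong to its block. The positions of $U$ lie in $[i-4m,i+4m]$ and include $[z_i-2m,z_i+2m]$. Let $O$ be the set of outliers $j$ with $|j-i|\le7d_j$. Condition \ref{cC} gives $|O|\le\eps m$. An outlier $j\in U$ has $|j-i|\le5d_j+4m\le7d_j$, so it belongs to $O$. Hence $U_0=U\setminus O$ is contained in $[i-5m,i+5m]$.

Let $K$ be the number of pairs in $U_0$ that $u$ inverts. Compare $u$ with the reference ordering of $U$. By (V1), the sum of $y_{jj'}$ over inverted pairs of $U$ is at most $\eps m^2/2$. At most $5\eps m^2$ pairs of $U$ meet $O$. Condition \ref{cB} therefore gives
\[
\gamma K\le\eps m^2/2+5\eps m^2+\eps m^2\le7\eps m^2.
\]

Take a cut $a$ with $|a-z_i|\le m$. Equally many items, say $h$, cross it in each direction in $u$. A crossing item $j\notin U$ has $|z_j-a|>m$, so it is an outlier. It also has $|j-i|\le5d_j+2m$, so it lies in $O$. Thus at least $h-|O|$ items of $U_0$ cross in each direction. Two items crossing in opposite directions form an inverted pair. Consequently
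\[
h\le|O|+\sqrt K\le\eps m+m\sqrt{7\eps/\gamma}\le3\gamma m/256.
\]

\emph{Step 2: comparison with the ideal update.} The cut $a=i$ is a candidate for item $i$. By (V2), \eqref{eq:pert} and Step 1,
\[
g_i^*(i)-g_i^*(a_i)\le\eps m+12\gamma m/256<\gamma m/16.
\]
The left side is a one-sided sum, possibly empty, of length $\ell$ with $|a_i-i|-1\le\ell\le2m$. Since $m/16\ge d_i/32$, Condition \ref{cA} forces $\ell<m/16$. Also $m\ge16$, because $d_i\ge32$. We have shown that
\begin{equation}\label{eq:ai}
|a_i-i|\le m/8\qquad\text{whenever }d_i\le3m/2.
\end{equation}

\emph{Step 3: sorting.} Let $d_i\le m$, and suppose that $j>i$ precedes $i$ in $z^{(t+1)}$. Then $a_j\le a_i$. If $d_j\le3m/2$, then \eqref{eq:ai} gives $j-i\le m/4$. Otherwise $d_j>\frac43d_i$ and
\[
j\le z_j+5d_j\le a_i+m+5d_j\le i+7d_j,
\]
so Condition \ref{cC} allows at most $\eps m$ such $j$. The same count applies to items $j<i$ that follow $i$. Therefore $|z_i^{(t+1)}-i|\le m/4+\eps m\le m/2$, which is \eqref{eq:ind} at time $t+1$.
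\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:radii}]
We have $d_i\ge\rho_i\ge s_i\ge b_i$, and $|\rho_i-\rho_j|\le|i-j|/28$. Let $j$ be counted in Condition \ref{cC}. If $d_j=\rho_j$, then $\rho_j\le\rho_i+\rho_j/4$, which contradicts $d_j>\frac43d_i$. So $d_j=32f_j$ and $|j-i|\le224f_j$. There are at most $N_i\le\eps d_i/2$ such items.
\end{proof}

\subsection{Proofs in Section \ref{sec:pers}}

The variables $y^0_{ij}$ are independent signs with mean $2\gamma$. By Hoeffding's inequality, a length $\ell$ is bad at $i$ with probability at most $2e^{-\gamma^2\ell/8}$. In particular $\p(f_i\ge x)\le Ce^{-cx}$.

\begin{proof}[Proof of Lemma \ref{lem:light}]
All the operations in (a) and (b) preserve a bound of order $L$ and a dependence range of order $L$. We only need to check tails.

(a) The first assertion is immediate. For the second,
\[
\p(\bar X_k>x)\le\sum_l\p\big(X_l\ge \max\{x,|l-k|/\lambda\}\big)\le Ce^{-cx^2}.
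\]

(b) For some constant $\lambda$, the count is at most
\[
\#\{j:|j-k|\le\lambda f_j\}+\#\{j:|j-k|\le\lambda X_j\}.
\]
The second term is at most $2\lambda\bar X_k+1$. For the first, write $f_j=\max\{f_j^+,f_j^-\}$ according to the two sums in \eqref{eq:sums}. The $f_j^+$ involve disjoint sets of pairs, so they are independent. Let $x\ge1$ be an integer. If more than $3x$ items satisfy $|j-k|\le\lambda f_j^+$, then $x$ of them have $|j-k|\ge x$. This has probability at most
\[
\Big(\sum_{j:|j-k|\ge x}\p(\lambda f_j^+\ge|j-k|)\Big)^x\le(Ce^{-cx})^x.
\]
The same argument applies to $f^-$, so the first term is light.

(c) With high probability every $X_k$ is at most $C\sqrt{\log n}$, so we may truncate there. The truncated variables $8^{X_k}$ have bounded means and are at most $n^{o(1)}$. Split the indices into $O(L)$ residue classes, within each of which the variables are independent. Hoeffding's inequality in each class gives the bound. The $f_i$ are handled in the same way, since $f_i\le L+1$ and $\E f_i\le C$.
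\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pers}]
For a fixed set of $K\ge1$ pairs and $x>0$, Hoeffding's inequality gives
\[
\p\Big(\sum(\gamma-y^0_{jj'})>x\Big)\le\exp\Big(-\frac{(\gamma K+x)^2}{2K}\Big)\le e^{-2\gamma x}.
\]
A union bound over ordered subsets shows that $m$ is bad at $k$ with probability at most $(16m)^{15m}e^{-\gamma\eps m^2/2}\le Ce^{-cm^2}$. Thus $b$ is light, and $\mathcal E$ has high probability when $C_0$ is large. By Lemma \ref{lem:light}, $s$ is bounded by a light family. The envelope of that family with $\lambda=28$ bounds $\rho$, so $d$ is tame.

On $\mathcal E$, no length $\ell\ge f_i$ and no scale $m\ge b_i/2$ is bad at $i$. Since $y\ge y^0$ and $\Delta$ increases with the interval, Conditions \ref{cA}--\ref{cC} follow from Lemma \ref{lem:radii}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
Every round of Algorithm 1 is valid for every item, so (a) follows from Theorem \ref{thm:main}. Let $\sigma$ maximize $S$. No rearrangement of consecutive positions improves $\sigma$, and neither does any move of a single item. The choices $u=\sigma$ and $a_i=\sigma_i$ therefore give a run that stays at $\sigma$ and is valid throughout. Taking $M\ge n$ gives (b). The last assertion follows from tameness and Lemma \ref{lem:light}(c).
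\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:init}]
Shuffle the items uniformly. For $0\le r\le R=\lceil\log_2n\rceil$, let $V_r$ consist of the first $\lceil2^{r-R}n\rceil$ items. These sets are independent of $Y^0$. Let $D=CL\ge L$ be the deterministic bound on $5d_i$, and put $B=\lceil8D/\gamma\rceil$. With high probability, the following hold for all $r$.
\begin{itemize}
\item[(i)] The event $\mathcal E$, with the same $L$, holds for the comparisons within $V_r$.
\item[(ii)] For every item $x$, and every set $J$ of $B$ members of $V_r$ that are consecutive in the true order and lie on one side of $x$, we have $\sum_{j\in J}y_{xj}\ge\gamma B$.
\item[(iii)] Among any $24B$ members of $V_{r+1}$ that are consecutive in the true order, more than $6B$ belong to $V_r$.
\end{itemize}
Part (i) follows from the proof of Lemma \ref{lem:pers}. Parts (ii) and (iii) follow from Hoeffding's inequality, for independent variables and for sampling without replacement, and a union bound. Fix $Y$ and the sets $V_r$ with these properties.

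Suppose $V_r$ has been ranked with displacement at most $D$, which is trivial for $r=0$. Divide this ranking into groups of $B$ consecutive positions, and ignore an incomplete last group. The symmetric difference between group $l$ and the set of members with true ranks in $((l-1)B,lB]$ has size at most $4D$.

For $x\in V_{r+1}$, let $v(x)$ be the number of members of $V_r$ below $x$, and put $l_0=\lfloor v(x)/B\rfloor$. To query group $l$, compare $x$ with a uniformly random member, and toss a coin if that member is $x$. For $l\ne l_0+1$, property (ii) and $\gamma B-4D\ge\gamma B/2$ show that the answer tells whether $l\le l_0$ with probability at least $1/2+\gamma/4$. Repeated queries are independent.

Search separately among the groups in each residue class modulo $3$. At least two classes avoid $l_0+1$. In these we can use the noisy binary search of \cite{FRPU}, which we recall. Walk on a balanced search tree whose leaves are extended to paths. At a node, test by majority votes whether the target lies in its interval. Move back if it does not, and otherwise move to the child indicated by another vote. With a constant number of queries per vote, each move goes the right way with conditional probability at least $0.9$. After $O(\log n)$ moves the walk is on the correct path, except with probability $n^{-A-2}$.

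A successful search returns the number $w$ of groups in its class with index at most $l_0$, and $|3wB-v(x)|\le3B$. The median of the three estimates $3wB$ has the same accuracy. Sort $V_{r+1}$ by these medians. An inverted pair $x,x'$ has $|v(x)-v(x')|\le6B$, so (iii) bounds every displacement by $24B$. Run Algorithm 1 on $V_{r+1}$ with the least scale $M\ge24B$. By (i) and Theorem \ref{thm:pers}(a), the displacement is again at most $D$.

This stage takes $O(|V_{r+1}|\log n)$ time, and these times sum to $O(n\log n)$. At the last stage, Theorem \ref{thm:pers}(a) gives $|\tau_i-i|\le5d_i$.
\end{proof}

\subsection{Proofs in Section \ref{sec:mle}}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
An item $j$ that crosses the cut $k$ in $\tau$ has $|j-k|\le5d_j$. By Lemma \ref{lem:light}(b), the number of such items is at most $W_k$ for a light family $W$ that does not depend on $\tau$. Let $\bar W$ be its envelope for a sufficiently large constant $\lambda$.

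\emph{Step 1: the levels $f'$.} Suppose that $\ell>44d_i/\gamma$ and that the upper one-sided sum
\[
T=g_i(\tau_i;\tau)-g_i(\tau_i+\ell;\tau)
\]
is less than $\gamma\ell$. Write $\tau_i+\ell=i+\ell'$, so that $\ell'\ge\ell-5d_i\ge f_i$. On $\mathcal E$ we have $g_i^*(i)-g_i^*(i+\ell')\ge\frac32\gamma\ell'$. Also $g_i^*(\tau_i)\ge g_i^*(i)-5d_i$. By \eqref{eq:pert},
\[
T\ge\tfrac32\gamma\ell-10d_i-W_{\tau_i}-W_{\tau_i+\ell}.
\]
Hence $W_k>\gamma\ell/8$ for one of these two cuts $k$. Since $|k-i|\le2\ell$, this gives $\ell\le8\bar W_i/\gamma$. The lower sum is treated in the same way, using the cuts $\tau_i-1$ and $\tau_i-1-\ell$. Thus $f_i'\le C(d_i+\bar W_i)$, and the right side is tame.

\emph{Step 2: the levels $b'$.} Suppose $(k,m)$ fails, and put $J=[k-7m,k+7m]$. There is then an ordered set $U$, with $\tau$-positions in $J$, for which the sum defining $\Delta'$ exceeds $\eps m^2/2$. Let $w=\max\{W_l:|l-k|\le8m\}$.

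An item of $U\setminus J$ crosses one of the two cuts bounding $J$. So at most $30wm$ pairs of $U$ contain such an item. Next, let $i<j$ be items of $U\cap J$ with $\tau_i>\tau_j$. If $\tau_j\le i$, then $j$ crosses the cut $i$. Otherwise $i$ crosses the cut $\tau_j$. Both cuts lie in $J$, so there are at most $2w|J|\le30wm$ such pairs.

All remaining pairs lie in $J$ and are ordered alike by $\tau$ and the truth. They contribute equally under the two references. Each summand has absolute value at most $3/2$, and so
\[
\eps m^2/2<\Delta^0(J)+180wm.
\]
Therefore either $m$ is bad at $k$ or $w>\eps m/720$. In the first case $4m\le b_k$ on $\mathcal E$. In the second case $m\le720\bar W_k/\eps$. Thus $b_k'\le b_k+C\bar W_k$.

\emph{Step 3: the radii.} An item $j$ counted in $N_k'$ has $|j-k|\le224f_j'+5d_j$. By Step 1 and Lemma \ref{lem:light}(b), $N'$ is bounded by a light family. By Step 2 and Lemma \ref{lem:light}(a), it follows that $\rho'_k\le X_k$ for a light family $X$. None of these families depends on $\tau$ or on the adversary. Since $\rho'$ is $1/28$-Lipschitz in the position,
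\[
d_i'=\max\{32f_i',\rho'_{\tau_i}\}\le C(d_i+\bar W_i)+X_i.
\]
The right side is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mle}]
Compute $\tau$ and $d'$. We work on the event that $\mathcal E$ and the conclusion of Proposition \ref{prop:init} hold. Let $\sigma$ be any maximizer. Theorem \ref{thm:pers}(b) gives $|\sigma_i-\tau_i|\le10d_i\le M$. The run that stays at $\sigma$ therefore satisfies Conditions \ref{cA}--\ref{cE} with reference $\tau$ and radii $d'$. By Theorem \ref{thm:main},
\begin{equation}\label{eq:cert}
|\sigma_i-\tau_i|\le5d_i'\qquad\text{for all }i.
\end{equation}

For $0\le k\le n$, put $P_k=\{i:\tau_i\le k\}$ and $Q_k=\{i:|\tau_i-k|\le6d_i'\}$. Form a layered graph whose $k$th layer consists of the $k$-element sets $P$ with $P\triangle P_k\subset Q_k$. For $i\in Q_k\setminus P$, join $P$ to $P\cup\{i\}$ if that set is in the next layer. Give this arc the weight
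\[
\sum_{j\in P}Y_{ij}-g_i(\tau_i;\tau).
\]
A path through all the layers is a ranking, and its weight is its score minus a constant. By \eqref{eq:cert}, $\sigma$ is such a path. Any path of maximum weight is therefore a maximizer of $S$, and dynamic programming finds one.

It remains to bound the time. The differences $g_i(k;\tau)-g_i(\tau_i;\tau)$ for $i\in Q_k$ can be tabulated in $O(\sum_k|Q_k|)$ time. An arc weight is one of these differences plus a correction over $P\triangle P_k$. Store $P$ as a bit string indexed by $Q_k$. Then layer $k$ has at most $2^{|Q_k|}|Q_k|$ outgoing arcs, and each is processed in $O(|Q_k|+|Q_{k+1}|)$ time. The total is $O(\sum_k8^{|Q_k|})$.

An item $i\in Q_k$ has $|i-k|\le5d_i+6r_i$, with $r$ as in Lemma \ref{lem:transfer}. By Lemma \ref{lem:light}(b) and (c), the total is $O(n)$ with high probability. We stop the computation if it exceeds this bound. The other stages take $O(n\log n)$ time.
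\end{proof}

\subsection{Proofs in Section \ref{sec:samp}}

\begin{proof}[Proof of Lemma \ref{lem:valid}]
Condition on the earlier rounds. The variable $q_m\widehat Y_{ij}$ is a difference of two independent Poisson variables whose means sum to $q_m$. Thus $\E\exp(\theta q_m(\widehat Y_{ij}-Y_{ij}))\le\exp(q_m\theta^2)$ for $|\theta|\le1$. Let $T$ be a signed sum of $\widehat Y_{ij}-Y_{ij}$ over at most $K$ distinct pairs. The Chernoff bound gives
\begin{equation}\label{eq:pois}
\p(|T|>x)\le2\exp\big(-q_mx^2/(4K)\big),\qquad 0<x\le2K.
\end{equation}
By Doob's inequality, the same bound holds for the largest partial sum in absolute value.

Put $k=\lceil400/\eps\rceil$ and $\eta=\eps/(80k)$. A window has at most $4^{5m}$ rectangles, and $q_mm\ge\sqrt{C_1}/8$. For large $C_1$, \eqref{eq:pois} shows that $\cut{\widehat Y-Y}\le\eta m^2$ on the window, except with probability $e^{-m}$. Solve the semidefinite program to accuracy $\eta m^2$. Since $Y$ is feasible, $\cut{Z-\widehat Y}\le9\eta m^2$, and so $\cut{Z-Y}\le10\eta m^2$. By \eqref{eq:slice}, the scores under $Z$ and $Y$ differ by at most $\eps m^2/4$. An ordering within $\eps m^2/2$ of the best for $Z$ therefore satisfies (V1).

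Now condition on $u$ as well, and measure $g_i$ from the first candidate cut. The errors of its estimate are partial sums over at most $2m$ pairs. By \eqref{eq:pois}, they are all at most $\eps m/2$ in absolute value, except with probability $2\exp(-\eps^2q_mm/32)$. This gives (V2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sampled}]
The Poisson sample size exceeds $N$ with probability at most $e^{-cN}$. This contributes at most $n^2e^{-cN}\le Cn^3/N$ to the risk, so we may work in the Poisson model.

Let $f_i$ be the largest scale at which (V2) fails for $i$, or $1$ if there is none. Let $b_i$ be four times the largest scale at which (V1) fails for $i$, or $0$ if there is none. The radii \eqref{eq:radii} then satisfy Conditions \ref{cA}--\ref{cE} for the realized run. Theorem \ref{thm:main} gives $|\widehat z_i-i|\le m_0+5d_i$. By Lemma \ref{lem:valid},
\[
\p(f_j>x)\le C(qx)^{-3},\qquad\p(b_k>x)\le2e^{-x/4}\qquad(x>0).
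\]

Suppose $\rho_i>x\ge80/\eps$. Then some $k$ has $s_k>x+|k-i|/28$. For the scale $R$ with $R<s_k\le2R$, we have $R>x/2$ and $|k-i|\le56R$. We bound the probability of this for each $R$.

The probability that $b_k>R$ for some such $k$ is at most $CRe^{-R/4}\le C(qR)^{-3}$. The other possibility is that $N_k>\eps R/2$ for some such $k$. Items with $f_j\le\eps R/2000$ contribute at most $\eps R/4$ to $N_k$. So more than $\eps R/4$ items have $f_j>\eps R/2000$ and $|j-i|\le56R+224f_j$. Each of them has $f_j>c\max\{R,|j-i|\}$. The expected number of such items is at most $CR(qR)^{-3}$, so Markov's inequality bounds this possibility by $C(qR)^{-3}$.

Summing over $R$ gives $\p(\rho_i>x)\le C(qx)^{-3}$. Hence $\E d_i\le C/q$, and the risk is at most $Cn/q\le Cn^3/N$.
\end{proof}

\end{document}
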